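\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{baer}{Baer's theorem}
\newtheorem*{wilson}{Wilson's theorem}

\title[Normal subsets covered by Engel subgroups]{Normal subsets covered by Engel subgroups:\\ a short proof of a theorem of Shumyatsky and Silveira}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a multilinear commutator word. Shumyatsky and Silveira proved that if the $w$-values of a finite group $G$ are covered by $m$ subgroups consisting of $n$-Engel elements, then $w(G)$ is $s$-Engel with $s$ bounded in terms of $m$, $n$ and $w$. We give a short proof by induction on $m$. It applies to any conjugation-invariant subset in place of the set of $w$-values. The theorem therefore holds for every group word, with a bound that does not depend on the word.
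\end{abstract}

\maketitle

\section{Introduction}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we set $[x,{}_0\,y]=x$ and $[x,{}_{j+1}\,y]=[[x,{}_j\,y],y]$. An element $a$ of a group $G$ is \emph{$n$-Engel in $G$} if $[x,{}_n\,a]=1$ for all $x\in G$. The group $G$ is \emph{$n$-Engel} if all its elements are. A subset of $G$ is \emph{normal} if it is invariant under conjugation. For a group word $w$, the subgroup generated by the $w$-values in $G$ is denoted by $w(G)$. A \emph{multilinear commutator} is a word obtained by nesting commutators in pairwise distinct variables.

\subsection*{What was known}

\begin{theorem}[Shumyatsky and Silveira {\cite[Theorem 1.1]{SS}}]\label{old}
Let $m,n$ be positive integers and $w$ a multilinear commutator word. Let $G$ be a finite group with subgroups $G_1,\dots,G_m$ whose union contains all $w$-values in $G$, and suppose that all elements of these subgroups are $n$-Engel in $G$. Then $w(G)$ is $s$-Engel for some $s$ bounded in terms of $m$, $n$ and $w$ only.
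\end{theorem}

The proof in \cite{SS} is the only one we know of, and it has two stages. The first treats the derived words. It uses a factorization lemma for commutator-closed sets \cite{AS}, two Lie rings associated with a $p$-group, the Lie identities of Wilson and Zelmanov \cite{WZ}, two quantitative forms of Zelmanov's theorem on Lie algebras with a polynomial identity \cite{Z}, and the theory of powerful $p$-groups. The second stage passes to all multilinear commutators. It uses the Burns--Medvedev theorem \cite{BM}, a structure theorem of Fern\'andez-Alcober and Morigi for verbal subgroups \cite{FM}, and the solution of the restricted Burnside problem.

The first stage could be shortened by quoting a result of Shumyatsky, Tortora and Tota on groups with Engel word values \cite[Lemma 2.2]{STT}. That would only move the work to \cite{BSTT}, on which their result depends, and we do not use it.

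\subsection*{What is new}

We give a short proof of a stronger statement, in which words do not appear.

\begin{theorem}\label{new}
For all positive integers $m,n$ there is a positive integer $s(m,n)$ with the following property. Let $W$ be a finite group generated by a normal subset $X$. Suppose that $X\subseteq G_1\cup\dots\cup G_m$, where the $G_i$ are subgroups of $W$ all of whose elements are $n$-Engel in $W$. Then $W$ is $s(m,n)$-Engel.
\end{theorem}

To deduce Theorem~\ref{old}, let $X$ be the set of $w$-values in $G$, which is a normal subset, put $W=w(G)$, and replace each $G_i$ by $G_i\cap W$. This shows that \emph{Theorem~\ref{old} holds for every group word $w$, with $s$ independent of $w$.}

The new idea is Lemma~\ref{split}, which removes one covering subgroup while keeping the covered set normal. The remaining set need not be the set of values of a word. It is therefore the more general statement that makes induction on $m$ possible.

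\section{Two classical theorems}

Besides basic facts on commutators and nilpotent groups, we use only the following two results.

\begin{baer}[see {\cite[12.3.7]{R}}]
In a finite group, every element that is $n$-Engel for some $n$ lies in the Fitting subgroup. In particular, a finite group generated by such elements is nilpotent.
\end{baer}

\begin{wilson}[{\cite[Theorem 2]{W}}]
For all positive integers $d,k$ there is an integer $c(d,k)$ such that every finite $d$-generator $k$-Engel group is nilpotent of class at most $c(d,k)$.
\end{wilson}

Wilson's theorem is usually stated in the form ``a finitely generated residually finite $k$-Engel group is nilpotent''. To obtain the form above, let $F$ be the free group of rank $d$, and let $R$ be the intersection of all normal subgroups of $F$ with finite $k$-Engel quotient. Then $F/R$ is residually finite and $k$-Engel, hence nilpotent, and every finite $d$-generator $k$-Engel group is a quotient of $F/R$.

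\section{The proof}

\begin{lemma}\label{split}
Let $W$ be a finite nilpotent group generated by a normal subset $X$, and let $A$ be a subgroup of $W$. Then $W$ has a normal subset $Y\subseteq X\setminus A$ such that $W=\langle Y\rangle A$.
\end{lemma}

\begin{proof}
The subgroup $AW'$ is normal in $W$. Hence $Y=X\setminus AW'$ is a normal subset, and $\langle Y\rangle A$ is a subgroup. The subgroup $\langle Y\rangle AW'$ contains $X$, so it equals $W$. Since $W$ is nilpotent, every maximal subgroup of $W$ contains $W'$. Thus no maximal subgroup contains $\langle Y\rangle A$, that is, $\langle Y\rangle A=W$.
\end{proof}

The second lemma combines two standard arguments, both given in full. One is the finite generation of $\langle u\rangle^{\langle a\rangle}$ for an Engel element $a$, which goes back to Gruenberg \cite{G}. The other is the argument behind P.~Hall's nilpotency criterion \cite{H}.

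\begin{lemma}\label{extend}
Let $W=MA$ be a finite group, where $M$ is a normal subgroup that is a $k$-Engel group, and $A$ is a subgroup all of whose elements are $n$-Engel in $W$. Put $c=c(2n,k)$. Then $W$ is $t$-Engel for $t=n+n\binom{c+1}{2}$.
\end{lemma}

\begin{proof}
Let $g,y\in W$, and write $g=ua$ with $u\in M$ and $a\in A$. The group $W/M$ is an image of $A$, so it is $n$-Engel. Hence $v=[y,{}_n\,g]$ lies in $M$. Put
\[
u_j=[u,{}_j\,a],\qquad v_j=[v,{}_j\,a],\qquad L=\langle\, u_j,\ v_j : 0\le j<n\,\rangle .
\]
Then $L$ is a $2n$-generator subgroup of $M$, so $\gamma_{c+1}(L)=1$ by Wilson's theorem. We have
\begin{equation}\label{shift}
u_j^{\,a}=u_ju_{j+1},\qquad v_j^{\,a}=v_jv_{j+1},\qquad u_n=v_n=1.
\end{equation}
Therefore $a$ normalizes the finite group $L$. Since $u=u_0\in L$, the element $g=ua$ also normalizes $L$, and it acts on $L/L'$ in the same way as $a$.

Write the abelian groups $V_i=\gamma_i(L)/\gamma_{i+1}(L)$ additively. On each of them the map $x\mapsto[x,g]$ induces the endomorphism $D\colon x\mapsto x^g-x$. We claim that
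\begin{equation}\label{claim}
D^{in}V_i=0\qquad\text{for all } i\ge 1.
\end{equation}
For $i=1$ this follows from \eqref{shift}, because $D$ takes the images of $u_j$ and $v_j$ in $V_1$ to those of $u_{j+1}$ and $v_{j+1}$. Suppose that \eqref{claim} holds for some $i$. Commutation induces a biadditive map $V_i\times V_1\to V_{i+1}$ whose image generates $V_{i+1}$. For $x\in V_i$ and $z\in V_1$ we have
\[
D[x,z]=[x^g,z^g]-[x,z]=[Dx,z]+[x,Dz]+[Dx,Dz].
\]
Hence $D^{(i+1)n}[x,z]$ is a sum of terms $[D^{\alpha}x,D^{\beta}z]$ with $\alpha+\beta\ge(i+1)n$. Each term has $\alpha\ge in$ or $\beta\ge n$, and so is zero. This proves \eqref{claim}.

By \eqref{claim}, if $x\in\gamma_i(L)$ then $[x,{}_{in}\,g]\in\gamma_{i+1}(L)$. Starting from $v\in L$ and applying this for $i=1,\dots,c$ in turn, we obtain
\[
[y,{}_t\,g]=[v,{}_{n+2n+\dots+cn}\,g]\in\gamma_{c+1}(L)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}]
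We use induction on $m$. If $m=1$, then $W=G_1$, and we take $s(1,n)=n$.

Let $m>1$. By Baer's theorem $W$ is nilpotent. Lemma~\ref{split} gives a normal subset $Y\subseteq X\setminus G_m$ of $W$ such that $W=MG_m$, where $M=\langle Y\rangle$ is a normal subgroup of $W$. (If $Y$ is empty, then $M=1$.) The set $Y$ is a normal generating subset of $M$. It is covered by the $m-1$ subgroups $G_1\cap M,\dots,G_{m-1}\cap M$, whose elements are $n$-Engel in $M$. By induction, $M$ is $s(m-1,n)$-Engel. Lemma~\ref{extend} with $A=G_m$ now shows that $W$ is $s(m,n)$-Engel, where
\[
s(m,n)=n+n\binom{c+1}{2},\qquad c=c\bigl(2n,\,s(m-1,n)\bigr).\qedhere
\]
\end{proof}

\section{A remark on the input}

The only deep result used above is Wilson's theorem, which rests on Zelmanov's work on the restricted Burnside problem. We do not claim a proof independent of that work. Wilson's theorem says nothing about words or coverings, and we apply it once, to a subgroup of a group already known to be $k$-Engel.

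It also adds nothing to the prerequisites of \cite{SS}, since it follows from just three of the results quoted there. Indeed, let $H$ be a finite $d$-generator $k$-Engel group, which is nilpotent, and let ``bounded'' mean bounded in terms of $d$ and $k$. By the Burns--Medvedev theorem \cite[Theorem 3.5]{SS}, the subgroup $N=\gamma_r(H)$ has bounded exponent for some bounded $r$. The group $H/N'$ has bounded derived length, and hence bounded class by \cite[Lemma 3.3]{SS}. So $N/N'$, and therefore $N$, has a bounded number of generators. The solution of the restricted Burnside problem now bounds $|N|$, and with it the class of $H$.

The rest of the original argument is replaced by Lemmas~\ref{split} and~\ref{extend}. This includes the associated Lie rings and their polynomial identities, the powerful $p$-groups, the reduction to derived words, and the structure theory of verbal subgroups.

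\end{document}
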